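\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\newcommand\dd{\,\mathrm{d}}
\newcommand\EE{{\mathbb E}}

\begin{document}
\title{A short proof that non-bipartite\\ $k$-common graphs exist}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is $k$-common if no $k$-edge-coloring of a large complete graph has
asymptotically fewer monochromatic copies of it than the random one.
Kr\'al', Noel, Norin, Volec and Wei [Combinatorica 42 (2022), 87--114] proved that
$K_{2n,2n}$ with $5$-cycles attached to half of the vertices of one part
is $k$-common whenever $n$ is large in terms of $k$.
We give a short self-contained proof of their theorem.
It also shows that $n\ge 50k\ln k$ suffices,
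which is optimal up to a factor of $O(\log^2 k)$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

By Ramsey's Theorem, a monochromatic copy of a given graph $H$ appears
in every $k$-edge-coloring of $K_N$ once $N$ is large.
The Ramsey multiplicity problem asks how few such copies there can be,
and the obvious candidate for the minimizer is the uniformly random coloring.
Write $|H|$ for the number of vertices of $H$ and $\|H\|$ for the number of its edges.
The graph $H$ is \emph{$k$-common} if each $k$-edge-coloring of $K_N$ has at least
\[(1-o(1))\,k^{1-\|H\|}N^{|H|}\]
labeled monochromatic copies of $H$, which is the number given by the random coloring.

For two colors, the subject starts with Goodman's result~\cite{Goo59} that the triangle is $2$-common.
Conjectures of Erd\H{o}s~\cite{Erd62} and of Burr and Rosta~\cite{BurR80} predicted the same
for all cliques and for all graphs, respectively,
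but Thomason~\cite{Tho89} and Sidorenko~\cite{Sid89} found counterexamples.
With more colors, the property is harder to achieve.
For instance, a single triangle prevents a graph from being $3$-common~\cite{CumY11}.
Jagger, \v{S}\v{t}ov\'{\i}\v{c}ek and Thomason~\cite{JagST96} showed that
each non-bipartite graph fails to be $k$-common for some $k$,
and they asked whether there is any non-bipartite $k$-common graph when $k\ge 3$.

Kr\'al', Noel, Norin, Volec and Wei~\cite{KraNNVW22} answered the question with the following graphs.
Let $H_n$ be obtained from $K_{2n,2n}$ by choosing $n$ vertices in one part and
attaching to each of them its own copy of $C_5$, which shares only that vertex with the rest of the graph.
Thus $|H_n|=8n$ and $\|H_n\|=4n^2+5n$.
The main result of~\cite{KraNNVW22} says that for every $k\ge 2$ there is $n_k$ such that
$H_n$ is $k$-common for all $n\ge n_k$.
We give a simpler proof, which also provides an explicit value of $n_k$.

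\begin{theorem}
\label{thm:main}
The graph $H_n$ is $k$-common for all integers $k\ge 2$ and $n\ge 50k\ln k$.
\end{theorem}

The proof in~\cite{KraNNVW22} has three parts.
A color class close to quasirandom is treated by a full spectral expansion.
A color class far from quasirandom is treated by repeatedly deleting vertices of small degree,
which yields many copies of $H_n$ or a large sparse part.
Sparse parts are handled by induction on $k$, for a statement about partial colorings;
the resulting value of $n_k$ is doubly exponential in $k$.
Kr\'al', Volec and Wei~\cite{KraVW25} later used the same three-part scheme, with different graphs and
a more involved spectral analysis, to construct connected $k$-common graphs of every chromatic number;
see also Ko and Lee~\cite{KoL23} for highly connected $2$-common graphs.

Two changes make our proof short.
First, we do not ask whether a color class is quasirandom.
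We distinguish two cases separately at each vertex where a $5$-cycle may be attached.
One eigenfunction is then enough, no vertices are deleted,
and each case takes a single line of computation (Lemma~\ref{lm:dense}).
Second, we measure how sparse a color is on a set without normalizing by the size of the set.
Sparseness then passes to subsets, and one extremal choice replaces
the induction, the partial colorings and the hierarchy of constants.

Several ingredients are taken from~\cite{KraNNVW22}:
the reduction to rooted $4$- and $5$-cycles in~\eqref{eq:reflect},
the comparison of these with the contribution of the largest eigenvalue,
the use of weight functions in place of vertex sets,
and the observation that losing a color outweighs passing to a subset,
because $\|H_n\|$ is quadratic in $|H_n|$.
Proposition~\ref{prop:jensen} is a general form of a convexity step used there.
The hypothesis of Lemma~\ref{lm:dense} is a weighted variant of the notion of
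a locally dense graph, see~\cite{KohNRS10,Rei14}.
No result of these papers is used without proof.

\section{Preliminaries}
\label{sec:prelim}

We use the notation of graph limits~\cite{Lov12}, but none of the limit theory.
All functions are assumed to be measurable.
A \emph{graphon} on a probability space $(\Omega,\mu)$ is a symmetric function $W:\Omega^2\to[0,1]$.
For a graph $H$, let
\[t(H,W)=\int_{\Omega^{V(H)}}\prod_{uv\in E(H)}W(x_u,x_v)\dd\mu^{V(H)}.\]
The \emph{density} of $W$ is $t(K_2,W)$.

A $k$-edge-coloring of $K_N$ gives graphons $W_1,\ldots,W_k$ with $W_1+\cdots+W_k=1$:
take the uniform measure on $\Omega=V(K_N)$, give the pairs $(x,x)$ the first color,
and let $W_i$ be the indicator function of color $i$.
Only $O(N^{|H|-1})$ maps from $V(H)$ to $\Omega$ are not injective,
so the coloring has $(\sum_i t(H,W_i)-o(1))N^{|H|}$ labeled monochromatic copies of $H$.
Hence $H$ is $k$-common provided that
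\begin{equation}
\label{eq:goal}
t(H,W_1)+\cdots+t(H,W_k)\ge k^{1-\|H\|}
\end{equation}
for all graphons with $W_1+\cdots+W_k=1$.
In particular, the reader may take $\Omega$ to be finite throughout.

A graphon $W$ of density $p>0$ acts on $L_2(\mu)$ as the compact self-adjoint operator
$(Wf)(x)=\int W(x,y)f(y)\dd\mu(y)$.
By the spectral theorem, the supremum $\lambda$ of $\langle f,Wf\rangle$ over $\|f\|_2=1$
is its largest eigenvalue.
Taking $f=1$ and using $0\le W\le 1$, we see that
\begin{equation}
\label{eq:lambda}
p\le\lambda\le 1\qquad\text{and}\qquad
|\langle f,Wf\rangle|\le\langle |f|,W|f|\rangle\le\lambda\|f\|_2^2
\quad\text{for all $f\in L_2(\mu)$.}
\end{equation}

A \emph{weight} is a function $h:\Omega\to[0,1]$.
If $\|h\|_1>0$, then $W[h]$ denotes the function $W$ regarded as a graphon on $(\Omega,\nu)$,
where $\mathrm{d}\nu=h\dd\mu/\|h\|_1$.
Directly from the definitions, every weight $g$ and every graph $H$ satisfy
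\begin{equation}
\label{eq:sub}
\langle g,W[h]g\rangle_\nu=\frac{\langle gh,W(gh)\rangle}{\|h\|_1^2}
\qquad\text{and}\qquad
t(H,W)\ge\|h\|_1^{|H|}\,t(H,W[h]).
\end{equation}
Inner products and norms without a named measure refer to $\mu$.

Finally, we note that Jensen's Inequality survives discarding the values below half of the mean.

\begin{proposition}
\label{prop:jensen}
If $X$ is a bounded non-negative random variable with mean $q$, then
$\EE\left[X^r\mathbf{1}_{X\ge q/2}\right]\ge q^r$ for every $r\ge 2$.
\end{proposition}

\begin{proof}
The tangent line $L(z)=q^r+rq^{r-1}(z-q)$ is at most $z^r$ for $z\ge 0$,
and it is at most $0$ for $z\le q/2$.
So $X^r\mathbf{1}_{X\ge q/2}\ge L(X)$, and $L(X)$ has mean $q^r$.
\end{proof}

\section{Non-bipartite $k$-common graphs}
\label{sec:proof}

We first show that a graphon with no large sparse part
contains at least as many copies of $H_n$ as the constant graphon of the same density.

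\begin{lemma}
\label{lm:dense}
Let $W$ be a graphon of density $p>0$, and let $n\ge 2$ be an integer.
If $\langle g,Wg\rangle\ge(2/3)^n$ for every weight $g$ with $\|g\|_1\ge p^4/2$,
then $t(H_n,W)\ge p^{4n^2+5n}$.
\end{lemma}

\begin{proof}
For $x\in\Omega$, consider the weight $g_x(y)=\int W(x,z)W(z,y)\dd\mu(z)$.
The densities of $4$-cycles and $5$-cycles rooted at $x$ are
\[c_4(x)=\|g_x\|_2^2\qquad\text{and}\qquad c_5(x)=\langle g_x,Wg_x\rangle.\]
Split the part of $K_{2n,2n}$ that carries the $5$-cycles into $n$ pairs,
each having one vertex with a cycle and one without.
Once the other part is mapped to $z_1,\ldots,z_{2n}$, the pairs contribute independently.
Applying Jensen's Inequality twice, we get
\begin{align}
t(H_n,W)&=\int_{\Omega^{2n}}\left(\iint c_5(x)\prod_{\ell=1}^{2n}W(x,z_\ell)W(z_\ell,y)
          \dd\mu(y)\dd\mu(x)\right)^n\dd\mu^{2n}(z)\nonumber\\
        &\ge\left(\iint c_5(x)g_x(y)^{2n}\dd\mu(y)\dd\mu(x)\right)^n
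         \ge\left(\int c_5\,c_4^n\dd\mu\right)^n.\label{eq:reflect}
\end{align}

Let $\lambda$ be the largest eigenvalue of $W$ and $\varphi$ a corresponding eigenfunction with $\|\varphi\|_2=1$.
Set $a(x)=\langle g_x,\varphi\rangle$.
Then $|a|\le 1$, and $a^2$ has mean $\lambda^4$ because $a=W(W\varphi)=\lambda^2\varphi$.
We claim that
\begin{equation}
\label{eq:point}
c_5(x)\,c_4(x)^n\ge\lambda\,a(x)^{2n+2}\qquad\text{whenever $a(x)^2\ge\lambda^4/2$.}
\end{equation}
Fix such a point $x$ and omit it from the notation for $a$, $c_4$ and $c_5$.
Write $g_x=a(\varphi+u)$ with $u$ orthogonal to $\varphi$, and let $s=\|u\|_2^2$.
By~\eqref{eq:lambda},
\[c_4=a^2(1+s)\qquad\text{and}\qquad
  c_5=a^2\bigl(\lambda+\langle u,Wu\rangle\bigr)\ge\lambda a^2(1-s).\]
If $s\le 1/2$, then
\[c_5c_4^n\ge\lambda a^{2n+2}(1-s)(1+s)^n\ge\lambda a^{2n+2}(1-s)(1+2s)\ge\lambda a^{2n+2}.\]
If $s>1/2$, we apply the hypothesis to $g_x$,
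which is possible as $\|g_x\|_1\ge\|g_x\|_2^2\ge a^2\ge p^4/2$. This gives
\[c_5c_4^n\ge(2/3)^n\,(3a^2/2)^n=a^{2n}\ge\lambda a^{2n+2},\]
and~\eqref{eq:point} is proven.

Since $c_5c_4^n$ is non-negative everywhere,
\eqref{eq:point} and Proposition~\ref{prop:jensen} with $X=a^2$ and $r=n+1$ yield
$\int c_5c_4^n\dd\mu\ge\lambda\cdot\lambda^{4n+4}\ge p^{4n+5}$.
The lemma now follows from~\eqref{eq:reflect}.
\end{proof}

To prove the theorem, we pass to a weight on which as many colors as possible are sparse,
and apply Lemma~\ref{lm:dense} to the remaining colors.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m=\|H_n\|=n(4n+5)$ and $\rho=k^{-9}$.
As $50\ln(3/2)>20$, the assumption on $n$ implies that
\begin{equation}
\label{eq:n}
(3/2)^n\ge k^{20k}.
\end{equation}
Fix graphons with $W_1+\cdots+W_k=1$.
Call a color $i$ \emph{sparse} on a weight $h$ if $\langle h,W_ih\rangle<(2/3)^n$.
Let $j\in\{0,\ldots,k\}$ be the largest integer for which there are
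a weight $h$ with $\|h\|_1\ge\rho^j$ and a set $S$ of $j$ colors that are sparse on $h$;
the value $j=0$ qualifies with $h=1$.
Fix such $h$ and $S$, let $\nu$ be the measure underlying the graphons $W_i[h]$,
and let $p_i$ be the density of $W_i[h]$.

The densities $p_i$ sum to one.
By~\eqref{eq:sub} and~\eqref{eq:n}, each $i\in S$ has
$p_i\le k^{-20k}\rho^{-2k}=k^{-2k}\le 1/(2k)$.
Therefore $j<k$, and the average $q$ of $p_i$ over the $k-j$ colors outside $S$ satisfies
\begin{equation}
\label{eq:q}
kq\ge\frac{1-j/(2k)}{1-j/k}\ge 1+\frac{j}{2k}\ge(3/2)^{j/k}.
\end{equation}

Consider a color $i\notin S$ with $p_i\ge q/2$, so that $p_i^4/2\ge 1/(32k^4)\ge\rho$.
Let $g$ be any weight with $\int g\dd\nu\ge p_i^4/2$.
Then $\|gh\|_1\ge\rho^{j+1}$, and all colors in $S$ are sparse on $gh$ because $gh\le h$.
By the maximality of $j$, the color $i$ is not sparse on $gh$,
and so $\langle g,W_i[h]g\rangle_\nu\ge(2/3)^n$ by~\eqref{eq:sub}.
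Thus Lemma~\ref{lm:dense} applies to $W_i[h]$ and gives $t(H_n,W_i[h])\ge p_i^m$.

We sum over these colors, using~\eqref{eq:sub} and then
Proposition~\ref{prop:jensen} with $X=p_i$ for a uniformly random $i\notin S$:
\[\sum_{i=1}^k t(H_n,W_i)\ge\rho^{8nj}\sum_{i\notin S,\;p_i\ge q/2}p_i^m\ge\rho^{8nj}(k-j)\,q^m.\]
We have $k-j\ge k^{1-j}$ because $0\le j<k$,
and $(kq)^m\ge k^{20j(4n+5)}$ by~\eqref{eq:q} and~\eqref{eq:n}.
Hence the last expression is at least
\[k^{-72nj}\cdot k^{1-j}\cdot k^{20j(4n+5)-m}=k^{1-m+j(8n+99)}\ge k^{1-m},\]
which establishes~\eqref{eq:goal} for $H_n$.
\end{proof}

\section{Open problems}
\label{sec:open}

The bound in Theorem~\ref{thm:main} cannot be improved by much,
as a coloring from~\cite[Theorem~14]{JagST96} shows.
Divide the vertices of $K_N$ evenly into classes labeled by the binary strings of length $k-1$.
An edge inside a class gets color $k$, and any other edge gets
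the first position at which the labels of its ends differ.
The first $k-1$ colors form bipartite graphs, so every monochromatic copy of $H_n$ lies within one class.
If $H_n$ is $k$-common, it follows that $2^{-(k-1)(8n-1)}\ge k^{1-4n^2-5n}$,
and so $n=\Omega(k/\log k)$.

\begin{problem}
Find the order of magnitude of the least $n_k$ such that $H_n$ is $k$-common for all $n\ge n_k$.
It lies between $\Omega(k/\log k)$ and $O(k\log k)$.
\end{problem}

Lemma~\ref{lm:dense} relies on the rooted densities of $C_4$ and $C_5$
being quadratic forms in the same function $g_x$.
We do not know a substitute for this when $C_5$ is replaced by a graph of large chromatic number.

\begin{problem}
Is there a comparably short proof of the theorem of Kr\'al', Volec and Wei~\cite{KraVW25}
that connected $k$-common graphs of every chromatic number exist?
\end{problem}

\end{document}
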